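\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Tr{{\rm Tr}\,}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\B{{\bf B}}
\def\F{{\cal F}}
\def\ap{\approx}
\def\l{\lambda}

\begin{document}
\begin{center}
{\Large \bf Exact Droplet States and Composite Fermions}\\[.3cm]
{\Large \bf in Matrix Quantum Hall Effect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Maxwell-Chern-Simons matrix theory of the quantum Hall effect
without semiclassical approximation. Its Jain states and all their
generalizations are shown to be droplets of piecewise constant density, at
any matrix size and any level. This was known only classically, for droplets
with two steps, and was expected to fail for the others. We then introduce a
gauge invariant constraint that removes the generalized states. At zero
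commutator coupling, the remaining spectrum is exactly that of free composite
fermions in $m$ Landau levels and one boson. The Jain state is the unique
densest state and a $U(m)$ symmetry appears. Inside a hard wall, the
excitations reproduce the $\widehat{U(1)}\times\widehat{SU(m)}_1$ characters
of the Jain edge.
\end{abstract}

\section{Introduction}

Matrix gauge theories give an effective description of the fractional Hall
effect in which flux attachment follows from the Gauss law. Susskind's
noncommutative Chern-Simons theory \cite{susskind} was made finite by
Polychronakos \cite{poly}, and its physical states are matrix analogues of
the Laughlin state and its excitations \cite{hvr}. This lowest-level model
and its extensions to several boundary fields \cite{mp,dtt} are now well
understood. One knows the partition function \cite{dtt2}, the Calogero
spectrum \cite{bm,hlyz2}, the large $N$ profile \cite{fh,hlyz1} and the edge
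current algebra \cite{hlyz2}.

Much less is known about the Maxwell-Chern-Simons matrix theory, which
Cappelli and Rodriguez \cite{cr1} proposed for the Jain fillings
$\nu=m/(mk+1)$ \cite{jain}. It contains a second matrix of oscillators, $A$,
that excites higher Landau levels, and a commutator potential with coupling
$g$. At $g=0$, the projection $(A_{cd})^m\ap0$ admits matrix versions of the
Jain wave functions. For $m\ge3$ it also admits generalized Jain states, whose
electronic counterparts are believed to be unstable.

In ref.\cite{cr2} the same authors matched the Jain states, and one family of
generalized states, with classical solutions of two-step density. They found
no such solution for a product of three different factors, and took this as
an indication that most generalized states are not incompressible. They also
left two problems about the $g=0$ theory:
\begin{itemize}
\item Relate it to the $SU(m)$ symmetry of the Jain edge.
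\item Find a finer projection that separates the Jain states from the
generalized ones.
\end{itemize}
To our knowledge both have remained open; see the review \cite{cr3} and the
closing remarks of \cite{rod}.

Here we replace the semiclassical analysis by an exact one and answer both
questions. We first solve the Gauss law in a basis that diagonalizes the
quantum radii of the particles (section 2). This gives the full spectrum of
the $A^m\ap0$ theory for $k\ge m-1$. We then construct the finer projection
and find the spectrum and a basis of wave functions of the resulting theory,
for all $N$, $k$ and $m$ (section 3).

Next we prove that every Jain and generalized Jain state has piecewise
constant density, with any number of steps, and that each has a classical
counterpart (section 4). The missing three-step solution is given explicitly.
Thus the shape of the density cannot tell the two classes of states apart,
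whereas the new projection does. Finally we determine the ground states and
the edge spectrum (section 5). Two longer proofs are in the appendix.

\section{Gauss law of the Maxwell-Chern-Simons matrix theory}

\subsection{Hamiltonian and Jain states}

We recall the setting of \cite{cr1,cr2}. The theory has two Hermitian
$N\times N$ matrices $X_1,X_2$, a vector $\psi\in V=\C^N$, and a $U(N)$ gauge
symmetry at integer level $k\ge1$. With unit magnetic length,
$X_1+iX_2=B^\dag+A$, where the oscillators $B$ and $A$ describe the guiding
centre and the cyclotron motion. Up to a constant,
\be
H=\B\,N_A-\frac g2\,\Tr[X_1,X_2]^2+V_C\,,\qquad
N_A=\Tr A^\dag A\,,\qquad N_B=\Tr B^\dag B\,.
\label{ham}
\ee
Here $V_C$ is a confining potential, and the angular momentum is $J=N_B-N_A$.
We set $g=0$ unless stated otherwise.

States are polynomials $\Phi(a,b,\psi)$, with $A^\dag_{cd}=a_{cd}$,
$A_{cd}=\partial/\partial a_{dc}$, and likewise for $B$. (The matrices $a,b$
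are called $\overline A,\overline B$ in \cite{cr2}.) Writing a star for the
Hermitian conjugate of a classical matrix, the squared norm is the integral of
\be
{\cal P}=|\Phi|^2\,\exp\left(-\Tr a^*a-\Tr b^*b-\psi^*\psi\right).
\label{husimi}
\ee
The Gauss law reads
\be
\Phi(UaU^{-1},UbU^{-1},U\psi)=(\det U)^k\,\Phi(a,b,\psi)\,.
\label{gauss}
\ee
Since $\Phi$ is a polynomial, it holds for all $U\in GL(N)$.

Let $D$ be a set of $N$ pairs $(i,u)$ of non-negative integers, the Landau
level $i$ and the orbital $u$. The associated ``bush'' is the determinant with
columns
\be
\Phi_D=\det\left[\,a^i\,b^u\,\psi\,\right]_{(i,u)\in D}\,.
\label{bush}
\ee
On diagonal matrices it reduces to a Slater determinant, so it is not zero.
Any product of $k$ bushes solves (\ref{gauss}).

We call $D$ {\it compact} if each level $i$ is filled in the orbitals
$u=0,\dots,N_i-1$, for some $N_i\ge0$. The compact bush with
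$N_0=\dots=N_{p-1}=N/p$ is denoted by $\Phi_{1/p}$. The Laughlin state is
$\Phi_1^k$ and the Jain states are $\Phi_1^{k-1}\Phi_{1/m}$. The generalized
Jain states are the products $\prod_{s=1}^k\Phi_{1/p_s}$ with at least two
$p_s>1$.

\subsection{Quantum spectrum of $R^2$}

In \cite{poly,cr2} the density is defined by the $N$ eigenvalues of the
squared radius, computed in \cite{cr2} from the guiding centre. In the quantum
theory, the entries of $R^2=B^\dag B$ are the generators
$R^2_{cd}=\sum_e b_{ce}\,\partial/\partial b_{de}$ of $gl(N)$. The polynomials
in $b$ decompose under left and right multiplication as \cite{howe}
\be
\C[b]=\bigoplus_\l V_\l^*\otimes V_\l\,,\qquad
\l_1\ge\dots\ge\l_N\ge0\,,\qquad N_B=\sum_j\l_j\,,
\label{cauchy}
\ee
where $V_\l$ is the irreducible representation of highest weight $\l$.

The gauge invariant characteristic polynomial of $R^2$ is the column-ordered
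Capelli determinant. On the component $\l$ its value is \cite{hu}
\be
\det\left[R^2_{cd}+(N-c-x)\,\delta_{cd}\right]=\prod_{j=1}^N(\ell_j-x)\,,
\qquad \ell_j=\l_j+N-j\,.
\label{capelli}
\ee
The roots $\ell_1>\dots>\ell_N$ are therefore commuting observables, which we
call the {\it radii}. They replace the classical eigenvalues of $R^2$, and the
local filling fraction is $1/(\ell_j-\ell_{j+1})$. In the lowest level they
are the familiar Calogero-Sutherland pseudo-momenta. Section 4.2 shows that,
in the states of interest, they do give the spatial density.

We consider potentials $V_C=\sum_jf(\ell_j)$. The usual choice $\omega N_B$
corresponds to linear $f$.

\subsection{Solution of the Gauss law}

Let $GL(N)$ act by $\Phi\mapsto\Phi(U^{-1}aU,U^{-1}bU,U^{-1}\psi)$. Denote by
$Z_c$ and $Z'_c$ the degrees of a monomial in the $c$-th column and in the
$c$-th row of $a$. These are the occupation numbers of \cite{cr2}.

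Take an invariant subspace $\F\subset\C[a]$ spanned by homogeneous
polynomials, and set $W=\F\otimes\det^k$. The weights of $W$ are
\be
w_c=k+Z_c-Z'_c\,,\qquad \sum_cw_c=kN\,.
\label{weights}
\ee
A physical state has degree $kN$ in $\psi$. By (\ref{cauchy}), the physical
states whose dependence on $a$ lies in $\F$ form the space
\be
{\cal H}[\F]=\bigoplus_\l\ {\rm Hom}_{GL(N)}
\left(V_\l\otimes{\rm Sym}^{kN}V\,,\ V_\l\otimes W\right).
\label{hom}
\ee
Decomposing $W$ into representations $V_\mu$ splits this space into orthogonal
{\it sectors} $\mu$. In the sector $\mu$, the dependence on $(b,\psi)$
transforms as $V_\mu^*$. Choose a basis of $W$ made of vectors with definite
weight, degree $N_A$ and sector.

\medskip\noindent{\bf (I)} {\it A basis of joint eigenstates of $N_A$, $\mu$
and the radii in ${\cal H}[\F]$ can be labelled by distinct pairs $(v,\eta)$.
Here $v$ is a basis vector of $W$ with weight $w_c\ge0$, and
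$\eta_1\ge\dots\ge\eta_N\ge0$ are integers. The state has the degree and
sector of $v$, and
\be
\l_j=\sum_{c>j}w_c+\eta_j\,.
\label{spec}
\ee
If no weight of $W$ has a negative entry, all pairs occur.}
\medskip

To prove this we use two classical facts. By Pieri's rule,
$V_\l\otimes{\rm Sym}^{kN}V$ is the sum, with multiplicity one, of the
$V_{\l+w}$ such that
\be
\sum_cw_c=kN\,,\qquad w_c\ge0\,,\qquad w_{j+1}\le\l_j-\l_{j+1}\,.
\label{pieri}
\ee
These inequalities are equivalent to $w\ge0$ together with (\ref{spec}) for a
unique partition $\eta$.

By ref.\cite{prv}, the multiplicity of $V_{\l+w}$ in $V_\l\otimes V_\mu$ is the
dimension of the space of weight-$w$ vectors of $V_\mu$ that are annihilated
by $(E_{j,j+1})^{\l_j-\l_{j+1}+1}$ for all $j<N$. It is thus at most the
multiplicity of the weight $w$. The raising operator $E_{j,j+1}$ lowers
$w_{j+1}$ by one. If no weight has a negative entry, (\ref{pieri}) makes the
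annihilation conditions automatic. Inserting both facts in (\ref{hom}) gives
(I).

The weights of $V_\mu$ obey $w_1+\dots+w_j\le\mu_1+\dots+\mu_j$. Hence every
state in the sector $\mu$ satisfies the bound
\be
\l_j\ \ge\ \sum_{c>j}\mu_c\,,\qquad j=1,\dots,N\,.
\label{bound}
\ee
Equality for all $j$ requires $w=\mu$ and $\eta=0$. It is therefore attained
by at most one state for each copy of $V_\mu$ in $W$.

\section{Properties of the projections}

\subsection{Spectrum of the $A^m\ap0$ theory}

Suppose that a physical state obeys $(A_{cd})^m\Phi=0$ for all $c,d$. It then
has degree less than $m$ in $a_{11}$. By gauge invariance it has degree less
than $m$ along every direction conjugate to ${\rm diag}(1,0,\dots,0)$. By
rescaling and continuity, the same holds along every matrix of rank one. The
converse is obvious.

The polynomials in $a$ with this property are stable under independent left
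and right multiplications. They therefore form a sum of components
$V_\kappa^*\otimes V_\kappa$, as in (\ref{cauchy}). In such a component the
degree in any row or column is at most $\kappa_1$. The highest weight vector,
a product of principal minors, has degree exactly $\kappa_1$ in $a_{11}$. The
projection thus selects ${\cal H}[\F_m]$, with
\be
\F_m=\bigoplus_{\kappa_1\le m-1}V_\kappa^*\otimes V_\kappa\,.
\label{fm}
\ee
In particular, $0\le Z_c,Z'_c\le m-1$ in every gauge. The same argument shows
that the ``hard wall'' $(B_{cd})^{L+1}\ap0$ means $\l_1\le L$.

For $k\ge m-1$ the weights (\ref{weights}) are non-negative, so (I) gives the
whole spectrum of (\ref{ham}), for any $f$. Since
$N_B=\sum_c(c-1)w_c+\sum_j\eta_j$, the partition function is
\be
\Tr t^{N_A}q^{N_B}=\frac{q^{kN(N-1)/2}}{(q)_N}\sum_{\kappa_1\le m-1}
t^{|\kappa|}\,s_\kappa(1,q,\dots,q^{N-1})\,s_\kappa(1,q^{-1},\dots,q^{1-N})\,,
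\label{zm}
\ee
where $s_\kappa$ are Schur polynomials and $(q)_N=\prod_{n=1}^N(1-q^n)$.

\subsection{Composite-fermion projection}

We now impose a second constraint on the same occupation numbers:
\be
n_c\ \equiv\ 1+Z_c-Z'_c\ \ge\ 0\,,\qquad c=1,\dots,N\,.
\label{cf}
\ee
It says that a row of $a$ may hold at most one quantum more than the
corresponding column. It is automatic for $m\le2$.

The constraint has a polynomial, gauge invariant form. On $\F_m$ we have
$n_c\le m$. Hence $\Pi_c=\prod_{s=0}^m(s-n_c)$ is non-negative, and it vanishes
exactly when (\ref{cf}) holds. Following the method of \cite{cr2}, we average
over gauge transformations of $a$:
\be
Q=\int{\cal D}U\ U\,\Pi_1\,U^{-1}\ \ge\ 0\,.
\label{q}
\ee
This is a Casimir operator, of order at most $m+1$ in the generators
$[A^\dag,A]$. In a physical state $\langle Q\rangle=\langle\Pi_c\rangle$ for
each $c$, so (\ref{cf}) is equivalent to $Q\ap0$.

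The kernel $\F_m^{\rm cf}$ of $Q$ is the largest invariant subspace of $\F_m$
on which all $n_c\ge0$. The new projection thus keeps precisely the sectors
with $\mu_N\ge k-1$. Its effect is to turn the bosonic matrix $A$ into
fermions. Let $e_c$ be the basis of $V$ and $\epsilon_0,\dots,\epsilon_{m-1}$
that of $\C^m$.

\medskip\noindent{\bf (II)} {\it The map
\be
S:\ \bigwedge_{r=1}^N\left(e_{c_r}\otimes\epsilon_{i_r}\right)\ \longmapsto\
\det\left[\,a^{i_1}e_{c_1},\dots,a^{i_N}e_{c_N}\right]
\label{smap}
\ee
is an isomorphism of $GL(N)$ representations from
$\bigwedge^N(V\otimes\C^m)$ onto $\F_m^{\rm cf}\otimes\det$.}
\medskip

The proof is in appendix A.1. Under $S$, the operator $n_c$ counts the
fermions with index $c$, and $N_A=\sum_i i\,N_i$, where $N_i$ counts those in
level $i$. The weights of $W$ are now $w_c=k-1+n_c\ge0$, so (I) applies for
every $k\ge1$. We identify the index $c$ with the orbital $u=c-1$ and obtain
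the following result.

\medskip\noindent{\bf (III)} {\it For all $N,k,m\ge1$, the spectrum of the
theory with $A^m\ap0$ and $Q\ap0$ is labelled by pairs $(D,\eta)$. Here $D$
is any filling by $N$ fermions of the levels $0\le i<m$ and orbitals
$0\le u<N$, and $\eta$ is any partition with at most $N$ parts. The
eigenvalues are
\be
N_A=\sum_{(i,u)\in D}i\,,\qquad
\ell_j=k(N-j)+\#\{(i,u)\in D:\ u\ge j\}+\eta_j\,.
\label{cfspec}
\ee
A basis of wave functions is given, for the same sets $D$, by}
\be
\Phi_1^{\,k-1}\ \Phi_D\ \prod_{n=1}^N\left(\Tr b^n\right)^{d_n},
\qquad d_n=0,1,2,\dots
\label{basis}
\ee

Only the last sentence remains to be proved. Expanding the vectors $b^u\psi$
in the basis $e_c$ shows that the states (\ref{basis}) lie in
${\cal H}[\F_m^{\rm cf}]$. Now take $\psi=e_1$ and let $b$ be a companion
matrix, so that $b^u\psi=e_{u+1}$. Then $\Phi_1=1$, and the $\Phi_D$ are
linearly independent polynomials in $a$ by (II). The $N$ traces are free
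coordinates on companion matrices. Hence the states (\ref{basis}) are
independent. Counting them by $N_A$ and $N_B$ gives
\be
\Tr t^{N_A}q^{N_B}=\frac{q^{(k-1)N(N-1)/2}}{(q)_N}\ [z^N]
\prod_{i=0}^{m-1}\prod_{u=0}^{N-1}\left(1+z\,t^iq^u\right),
\label{zcf}
\ee
where $[z^N]$ extracts the coefficient of $z^N$. This is also the count given
by (\ref{cfspec}), so the states span. They are not in general eigenstates of
the radii. For $m=2$, the $q$-binomial theorem shows that (\ref{zcf}) agrees
with (\ref{zm}), as it must.

In conclusion, the two projections make Jain's construction exact. Every
state is the Laughlin factor $\Phi_1^{k-1}$ times a combination of single
Slater bushes and bosonic modes.

\section{Droplet states}

\subsection{Exact quantum density}

Consider any product of compact bushes, $\Phi=\prod_{s=1}^k\Phi_{D_s}$, where
$D_s$ has $N_{s,i}$ particles in level $i$. This class contains the Laughlin,
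Jain and generalized Jain states, as well as the ``spurious'' solution of
\cite{cr2}. No projection is assumed here. We write $(x)_+=\max(x,0)$.

\medskip\noindent{\bf (IV)} {\it The state $\Phi$ belongs to a single sector
and is an eigenstate of all the radii:}
\be
\mu_c=\#\{(s,i):\ N_{s,i}\ge c\}\,,\qquad
\l_j=\sum_{s,i}\left(N_{s,i}-j\right)_+,\qquad
\ell_j-\ell_{j+1}=1+\mu_{j+1}\,.
\label{drop}
\ee

Indeed, $\Phi$ depends on $(b,\psi)$ only through the wedge products
$\omega_n=\psi\wedge b\psi\wedge\dots\wedge b^{n-1}\psi$, and it contains one
factor $\omega_{N_{s,i}}$ for each pair $(s,i)$. Its sectors $\tilde\mu$ must
then occur in $\bigotimes_{s,i}\bigwedge^{N_{s,i}}V$. The highest weight of
this tensor product is the $\mu$ of (\ref{drop}). By (\ref{bound}), a
component of $\Phi$ with labels $(\tilde\mu,\l)$ obeys
\be
\l_j\ \ge\ \sum_{c>j}\tilde\mu_c\ \ge\ \sum_{c>j}\mu_c
=\sum_{s,i}\left(N_{s,i}-j\right)_+ .
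\ee
Summing over $j$, the left side gives $N_B$. The right side gives
$\sum_{s,i}N_{s,i}(N_{s,i}-1)/2$, which is the degree of $\Phi$ in $b$, that
is $N_B$ again. All the inequalities are therefore equalities, and (IV)
follows.

For the states $\prod_s\Phi_{1/p_s}$ we find
\be
\ell_j=N-j+\sum_{s=1}^k\left(N-p_s\,j\right)_+ .
\label{radii}
\ee
The density is exactly constant between the break points $j=N/p_s$, for any
finite $N$ and $k$; examples are in Table 1. Each inverse filling exceeds the
classical value of \cite{cr2} by one.

\begin{table}[h]
\[
\begin{array}{l|c|l|c}
\mbox{state} & m & \mbox{inverse filling (fraction of particles)} & Q\ap0\\
\hline
\Phi_1^k & 1 & k+1\ \ (1) & \mbox{yes}\\
\Phi_1^{k-1}\Phi_{1/p} & p & k\ \ (1-1/p),\quad k+p\ \ (1/p) & \mbox{yes}\\
\Phi_1^{k-n}\Phi_{1/2}^n,\ n\ge2 & n+1 &
k-n+1\ \ (1/2),\quad k+n+1\ \ (1/2) & \mbox{no}\\
\Phi_1^{k-2}\Phi_{1/2}\Phi_{1/3} & 4 &
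k-1\ \ (1/2),\quad k+1\ \ (1/6),\quad k+4\ \ (1/3) & \mbox{no}
\end{array}
\]
\caption{Exact plateaux of some droplet states, from the centre outwards.}
\end{table}

We add three consequences.
\begin{itemize}
\item A generalized Jain state has $\mu_N=\#\{s:p_s=1\}\le k-2$. It is
therefore orthogonal to all states with $Q\ap0$, while the Jain states obey
$Q\ap0$. This is the separation asked for in \cite{cr2}.
\item The state $\Phi$ saturates (\ref{bound}), so $V_\mu^*$ occurs only once
among the polynomials in $(b,\psi)$ of degree $N_B$ in $b$. Hence $\Phi$ is an
eigenstate of every gauge invariant function of $B,B^\dag$ that conserves
$N_B$. This includes the potentials $\Tr B^{\dag n}B^n$ of \cite{cr1}.
\item Multiplication by $(\det b)^n$ shifts all the radii by $n$. This is an
exact quasi-hole at the origin.
\end{itemize}

\subsection{Distribution of the complex eigenvalues}

We now check that the radii describe where the particles are. The normalized
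function (\ref{husimi}) is the coherent-state probability distribution, and
the eigenvalues $x_1,\dots,x_N$ of $b$ are the guiding-centre coordinates.

A unitary gauge transformation brings $\psi$ to $r_0e_1$ and $b$ to Hessenberg
form $h$. This means $h_{cd}=0$ for $c>d+1$, and $h_{j+1,j}=r_j\ge0$. In this
gauge $b^u\psi$ equals $r_0\cdots r_u\,e_{u+1}$ plus a combination of
$e_1,\dots,e_u$. Each $\omega_n$ is then proportional to
$e_1\wedge\dots\wedge e_n$, and the states of (IV) factorize:
\be
\Phi=F(a)\ r_0^{kN}\prod_{j=1}^{N-1}r_j^{\l_j}\,,\qquad
F(a)=\prod_{s=1}^k\det\left[\,a^ie_c\,\right]_{i\ge0,\ c\le N_{s,i}}\,.
\label{fact}
\ee

For the Gaussian measure, the effect of this Householder reduction is standard
(see \cite{de} for the Hermitian case). The entries $h_{cd}$ with $c\le d$ are
standard complex Gaussians, $r_j^2$ has the Gamma distribution of parameter
$N-j$, and the rotated matrix $a$ is still Gaussian. All these variables are
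independent. The factor $|\Phi|^2$ preserves the independence of the entries
of $h$, and it changes the Gamma parameters into
\be
N-j+\l_j=\ell_j\,,\qquad j=1,\dots,N-1\,.
\ee
From this random matrix model we derive in appendix A.2 the following law.

\medskip\noindent{\bf (V)} {\it For any state of (IV) and any smooth function
$\varphi$ of compact support,
\be
\E\left|\frac1N\sum_{j=1}^N\varphi\!\left(\frac{x_j}{\sqrt N}\right)
-\frac1N\sum_{j=1}^N\int_0^{2\pi}\!\frac{d\theta}{2\pi}\,
\varphi\!\left(\sqrt{\frac{\ell_j}N}\,e^{i\theta}\right)\right|
=O\!\left(\frac{\log N}{\sqrt N}\right),
\label{law}
\ee
with a constant that depends only on $k$ and $\varphi$.}
\medskip

At large $N$ and fixed $k$, the eigenvalues thus fill concentric annuli with
the densities (\ref{drop}).

\subsection{Classical solutions}

Every state of (IV) also has a classical counterpart, given by a maximum of
(\ref{husimi}). By (\ref{fact}), a global maximum is
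\be
\psi=\sqrt{kN}\,e_1\,,\qquad
b=\sum_{j=1}^{N-1}\sqrt{\l_j}\ e_{j+1}e_j^*\,,\qquad a=a_0\,,
\label{class}
\ee
where $a_0$ maximizes $|F(a)|^2e^{-\Tr a^*a}$. Such a point exists because $F$
is a non-zero polynomial.

\medskip\noindent{\bf (VI)} {\it The configuration (\ref{class}) solves the
classical Gauss law,
\be
[a,a^*]+[b,b^*]+\psi\psi^*=k\,,
\label{cgauss}
\ee
and has $\Tr a^*a=N_A$, $\Tr b^*b=N_B$. If $\Phi$ obeys $A^m\ap0$, the
eigenvalues of $a^*a$ are at most $m-1$.}
\medskip

The first part is the Kempf-Ness argument \cite{kn}. We act with $U=e^{sT}$,
$T$ Hermitian, and use (\ref{gauss}). Stationarity of $\log{\cal P}$ at $s=0$
is the trace of (\ref{cgauss}) against $T$. Stationarity under rescalings of
$a$ and $b$ gives the two traces.

For the last part, take a unit vector $v$ with $\gamma=|a_0v|^2>0$. The
polynomial $p(s)=F(a_0+(s-1)a_0vv^*)$ has degree at most $m-1$, by section
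3.1. Maximality gives $|p(s)|\le|p(1)|\,e^{\gamma(|s|^2-1)/2}$. The maximum
principle for $s^{m-1}p(1/s)$ gives
$|p(1)|\le\rho^{1-m}\max_{|s|=\rho}|p(s)|$ for $\rho<1$. Hence
$1\le\rho^{1-m}e^{\gamma(\rho^2-1)/2}$, and $\rho\to1$ yields $\gamma\le m-1$.

For the Jain states, the matrix $b$ in (\ref{class}) is that of \cite{cr2},
with the basis in reverse order. Consider instead the state
$\Phi_1^{k-2}\Phi_{1/2}\Phi_{1/3}$, for which no solution was found there.
Since $[b,b^*]+\psi\psi^*={\rm diag}(\mu_c)$, the Gauss law becomes
$a^*a-aa^*={\rm diag}(\mu_c-k)$. In blocks of size $N/6$, each entry
multiplying the identity, it is solved by
\be
a=\begin{pmatrix}
0&0&0&0&0&0\\
0&0&0&0&0&0\\
\sqrt3/2&0&0&0&\sqrt3/2&0\\
3/2&0&0&0&-1/2&0\\
0&\sqrt3&0&0&0&0\\
0&0&\sqrt{3/2}&\sqrt{1/2}&0&0
\end{pmatrix},\qquad
\begin{array}{l}a^*a-aa^*\\ \quad={\rm diag}(3,3,0,-2,-2,-2)\,.\end{array}
\label{three}
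\ee
The eigenvalues of $a^*a$ are $3,3,2,1,0,0$. They are integers below $m=4$,
and they give $N_A=3N/2$, the exact quantum value.

The ansatz of \cite{cr2} allows one entry per row and column, and integer
occupations $Z_c$ in the gauge where $b$ is a shift. It excludes
(\ref{three}), for which the occupations are integers in the eigenbasis of
$a^*a$ but not in that gauge.

\section{Ground states and edge excitations}

\subsection{Limits of the projection $A^m\ap0$}

Two facts restrict what the original projection can achieve. First, the
weights of $\F_m\otimes\det^k$ obey $w_c\le k+m-1$. By (\ref{spec}), for any
$k$ and $m$, all projected states satisfy
\be
\ell_j\ \ge\ (k+1)N-(k+m)\,j\,.
\label{nogo}
\ee
The Jain state saturates this bound for $j\le N/m$. A uniform droplet of
filling $m/(mk+1)$ would have all its radii below $(k+1/m)N$. But
(\ref{nogo}) places beyond that value all radii with
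$j<(m-1)N/[m(k+m)]$, a finite fraction for $m\ge2$. No projected state is
therefore a uniform Jain droplet. As long as the projection is kept, no
interaction can flatten the two steps to that density.

Second, let $m\ge3$, $k\ge2$, and let $N$ be a multiple of $m(m-1)$. Compare
the Jain state with $\Phi_1^{k-2}\Phi_{1/2}\Phi_{1/(m-1)}$. Both obey
$A^m\ap0$ and have $N_A=(m-1)N/2$. The second is known to have smaller angular
momentum \cite{cr2}. More is true: since $p\mapsto(N-pj)_+$ is convex,
(\ref{radii}) shows that none of its radii is larger. Hence no strictly
increasing potential $f$ makes the Jain state the ground state. For these
potentials a further projection is necessary.

\subsection{Jain ground states}

We now impose both $A^m\ap0$ and $Q\ap0$, and take $N=mn$.

\medskip\noindent{\bf (VII)} {\it The Jain state minimizes all the radii at
once, and it is the only state that does so. Suppose that $f$ is
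non-decreasing, with $f(x+1)-f(x)\ge\omega>(m-1)\B$ for $x\ge k(N-n)$. Then
the Jain state is the unique ground state, with a gap of at least
$\omega-(m-1)\B$.}
\medskip

At most $mj$ fermions fit in the orbitals $u<j$. So (\ref{cfspec}) gives
$\ell_j\ge k(N-j)+(N-mj)_+$, which are the radii of the Jain state. Equality
for all $j$ forces $\eta=0$ and the complete filling of the first $n$
orbitals.

If $s\ge1$ fermions are moved outside these orbitals, $\ell_n$ grows by at
least $s$ from the value $k(N-n)$, while $N_A$ drops by at most $(m-1)s$. The
energy then rises by at least $s[\omega-(m-1)\B]$. If $s=0$ and $\eta\ne0$,
then $\ell_1$ grows and the cost is at least $\omega$. This proves (VII).

One statement extends to $g>0$. Up to a constant, the angular momentum is
$J=\sum_D(u-i)+\sum_j\eta_j$. For $N=mn+m(m-1)/2$, its minimum is reached only
by $\eta=0$ and the closed shells $N_i=n+i$. Let $P$ be the orthogonal
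projector on ${\cal H}[\F_m^{\rm cf}]$. Since $PHP$ commutes with $J$, this
closed-shell Jain droplet is an exact eigenstate of $PHP$ for every $g$.

\subsection{$SU(m)$ symmetry and edge spectrum}

The group $U(m)$ acts on $\bigwedge^N(V\otimes\C^m)$ and commutes with
$GL(N)$. The map $S$ need not preserve norms. However, the unitary factor of
its polar decomposition is also gauge covariant and preserves the degree. We
use it to carry the $U(m)$ action over to $\F_m^{\rm cf}$.

We obtain a unitary action on physical states that commutes with the radii,
and with any potential built from $B$ and $B^\dag$. The populations $N_i$ are
its Cartan generators. In the $g=0$ Hamiltonian it is broken only by the
term $\B\sum_ii\,N_i$, which acts as a set of chemical potentials. In effect,
$A$ has been traded for $m$ fermionic boundary vectors; matrix models with
such fields were considered in \cite{os}.

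The bosons $\eta$ can be frozen by a finite box. Let $N\ge m$. From
(\ref{cfspec}) we have $\l_1=k(N-1)+1-n_1+\eta_1$, with $n_1\le m$. Place the
hard wall of section 3.1 at the boundary of the Jain droplet:
\be
(B_{cd})^{L+1}\ap0\,,\qquad L=k(N-1)+1-m\,.
\label{wall}
\ee
This is equivalent to $\eta=0$ and $n_1=m$. In level $i$ there remain $N_i-1$
free fermions in the orbitals $u=1,\dots,N-1$. Their generating function is
$q^{N_i(N_i-1)/2}$ times a $q$-binomial coefficient. Applying (I) at fixed
$\vec N=(N_0,\dots,N_{m-1})$, we obtain:

\medskip\noindent{\bf (VIII)} {\it With the constraints $A^m\ap0$, $Q\ap0$ and
(\ref{wall}),
\be
\Tr\, q^{\sum_j\ell_j}\prod_iy_i^{N_i}=
\sum_{\sum_iN_i=N}q^{\frac12\vec N\cdot K\vec N-\frac{k+1}2N}\
\prod_{i=0}^{m-1}y_i^{N_i}
\begin{bmatrix}N-1\\N_i-1\end{bmatrix}_q,\qquad K_{ii'}=\delta_{ii'}+k\,.
\label{kmat}
\ee}

Here $K$ is the Wen-Zee matrix of the Jain series \cite{wz}. Now let $m\ge2$
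and $N=mn+r\to\infty$, at fixed $0\le r<m$ and $\prod_iy_i=1$. Put
$N_i=n+d_i$. Then
\be
\vec N\cdot K\vec N=\frac{N^2}\nu+\sum_i\left(d_i-\frac rm\right)^2,\qquad
\nu=\frac m{mk+1}\,.
\ee
Only finitely many $\vec d$ contribute to each order in $q$, and each binomial
tends to $1/(q)_\infty$. After dividing by $q^{N^2/2\nu-(k+1)N/2}$, the trace
(\ref{kmat}) converges order by order to
\be
\frac1{(q)_\infty}\ \cdot\ \frac1{(q)_\infty^{m-1}}\sum_{\sum_id_i=r}
q^{\frac12\sum_i(d_i-r/m)^2}\prod_iy_i^{d_i}\,.
\ee
The first factor is the character of a chiral boson. The second is the
level-one character of $\widehat{SU(m)}$ for the $r$-th fundamental weight
(the vacuum for $r=0$). Their product is the edge spectrum of the Jain state at
fixed charge \cite{wz,ctz}.

By (\ref{cfspec}), these $m$ modes move only the radii with $j$ near $N/m$.
They are therefore located at the step between the two plateaux. Without the
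wall, (\ref{zcf}) shows that there is one more chiral boson, $\eta$, which
moves the outer boundary.

\section{Conclusion}

We have shown that the droplet shapes found classically in \cite{cr2} are
exact properties of the quantum states, after a unit shift of the inverse
fillings. They extend to all generalized Jain states. The Jain series is
singled out by the constraint (\ref{cf}), under which the matrix theory reduces
to composite fermions with $U(m)$ symmetry and, in a box, the expected edge
spectrum.

Some questions are not settled here:
\begin{itemize}
\item We have no result on the unprojected theory at $g>0$. The bound
(\ref{nogo}) shows that a uniform Jain fluid can only arise there by leaving
the subspace $A^m\ap0$.
\item The law (\ref{law}) concerns the guiding centre. We have not proved it
for the full matrix $X_1+iX_2$.
\item We have identified the edge characters and the $U(m)$ symmetry, but not
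the limit of the current operators. The methods of \cite{hlyz2} may apply.
\end{itemize}

\appendix
\section{Appendix}

\subsection{Proof of the fermionic representation (II)}

Representations of the type occurring here form the ``first layer'' of
Stembridge \cite{stem}, and the restriction to diagonal matrices used below is
the idea behind Broer's theorem \cite{broer}. We give a direct proof that keeps
track of the bound $m$.

We first show that $\det[a^{i_1}v_1,\dots,a^{i_N}v_N]$ lies in $\F_m$, for any
vectors $v_r$ and exponents $i_r<m$. Form a matrix $M$ of size $mN$, with block
rows $0,\dots,m-1$. For $r\le N$, its $r$-th column contains $v_r$ in block
$i_r$ and zeros elsewhere. The other columns form blocks $i=1,\dots,m-1$, with
$-a$ in block row $i-1$ and the identity in block row $i$.

For each $i\ge1$, add $a^i$ times block row $i$ to block row $0$. This row
becomes $(a^{i_1}v_1,\dots,a^{i_N}v_N\,|\,0)$, and the lower right corner of
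$M$ is triangular with unit diagonal. So $\det M$ is the given determinant. A
rank-one variation of $a$ is a variation of $M$ of rank at most $m-1$. The
degree of $\det M$ along it is thus at most $m-1$, as required.

Next,
\be
\det\left[(U^{-1}aU)^{i_r}v_r\right]=(\det U)^{-1}\det\left[a^{i_r}Uv_r\right],
\ee
so $S$ is covariant after the twist by $\det$. Its image is an invariant
subspace of $\F_m$ with $n_c\ge0$, and hence lies in $\F_m^{\rm cf}$.

Both sides of (II) have non-negative weights with sum $N$, so they are
polynomial representations of degree $N$. By Schur-Weyl duality, taking the
subspace of weight $(1,\dots,1)$ is an equivalence between such representations
and those of the permutation group ${\cal S}_N$ \cite{green}. It suffices to
show that $S$ is bijective on these subspaces. The source has the basis
$\bigwedge_c(e_c\otimes\epsilon_{i_c})$. The target is the space $\F_0$ of
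polynomials in $\F_m^{\rm cf}$ with $Z_c=Z'_c$ for all $c$.

Restrict the elements of $\F_0$ to $a={\rm diag}(\xi_1,\dots,\xi_N)$. The
restriction has degree less than $m$ in each $\xi_c$. We claim that it is
injective.

Its kernel is stable under ${\cal S}_N$. By the equivalence, it equals
${\cal G}\cap\F_0$ for an invariant subspace ${\cal G}\subset\F_m^{\rm cf}$.
Polynomials of non-zero weight vanish on diagonal matrices, because these
matrices are fixed by diagonal gauge transformations. So all of ${\cal G}$
vanishes on diagonal matrices, and by invariance on diagonalizable ones. These
are dense, hence ${\cal G}=0$.

It follows that $\dim\F_0\le m^N$. On the other hand, the $m^N$ determinants
$\det[a^{i_1}e_1,\dots,a^{i_N}e_N]$ restrict to the distinct monomials
$\prod_c\xi_c^{i_c}$. They are therefore a basis of $\F_0$, which proves (II).

\subsection{Proof of the eigenvalue law (V)}

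Let $P_j(z)$ be the characteristic polynomial of the upper left $j\times j$
corner of $h$, with $P_0=1$. Set $s_j=\ell_j$ for $j<N$ and $s_N=1$, and define
\be
M_j=\max\left(s_j,|z|^2\right),\qquad {\cal U}(z)=\sum_{j=1}^N\log M_j\,.
\ee
We will use $N-j\le\ell_j\le(k+1)N$. Below, $N\ge2$ and $C$ denotes constants
that depend only on $k$.

{\it Upper bound.} Expansion along the last column gives
\be
P_j=zP_{j-1}-\sum_{c=1}^jh_{cj}\,r_c\cdots r_{j-1}\,P_{c-1}\,.
\ee
Let $\pi_j=\E|P_j|^2$ and $T_j=\sum_{c\le j}\ell_c\cdots\ell_{j-1}\,\pi_{c-1}$.
By independence,
\be
\pi_j=|z|^2\pi_{j-1}+T_j\,,\qquad T_{j+1}=\ell_jT_j+\pi_j\,,\qquad
\pi_0=T_1=1\,.
\ee
For $1\le j<N$, the combination $Y_j=T_{j+1}+\sqrt N\,\pi_j$ obeys
\begin{align}
Y_j&=\left(\ell_j+1+\sqrt N\right)T_j+\left(1+\sqrt N\right)|z|^2\pi_{j-1}
\nonumber\\
&\le M_j\left(1+\frac{1+\sqrt N}{\ell_j}+\frac1{\sqrt N}\right)Y_{j-1}\,.
\end{align}
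Moreover $Y_0=1+\sqrt N$, $\pi_N\le2M_NY_{N-1}$ and
$\sum_{j<N}1/\ell_j\le1+\log N$. Hence, uniformly in $z$,
\be
\log\pi_N\le{\cal U}(z)+C\sqrt N\log N\,.
\label{upper}
\ee

{\it Lower bound.} The function $\log|P_N|$ is subharmonic in each Gaussian
entry of $h$. These entries are independent and rotation invariant, so setting
any of them to zero cannot increase $\E\log|P_N|$.

Let $\tau$ be the number of indices with $s_j>|z|^2$. If $\tau=0$, we set all
Gaussian entries to zero; this leaves $P_N=z^N$ and $\log|P_N|^2={\cal U}(z)$.
Otherwise we keep only $h_{1\tau}$, which leaves
\be
P_N=z^{N-\tau}\left(z^\tau-h_{1\tau}\,r_1\cdots r_{\tau-1}\right).
\ee
By Jensen's formula, the average over the phase of $h_{1\tau}$ of the logarithm
of the modulus of the bracket is at least
$\log|h_{1\tau}r_1\cdots r_{\tau-1}|$. We also have
$\E\log r_j^2=\Gamma'(\ell_j)/\Gamma(\ell_j)\ge\log\ell_j-1/\ell_j$ and
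$s_\tau\le(k+1)N$. In both cases,
\be
\E\log|P_N|^2\ \ge\ {\cal U}(z)-C\log N\,.
\label{lower}
\ee

{\it Convergence.} The variable $\Delta=\log(|P_N|^2/\pi_N)$ has
$\E\,e^\Delta=1$. Thus $\E\Delta\le0$, $\E\Delta_+\le1$ and
$\E|\Delta|\le2-\E\Delta$. Together with (\ref{upper}) and (\ref{lower}), this
gives, uniformly in $z$,
\be
\E\left|\,\log|P_N(z)|^2-{\cal U}(z)\right|\ \le\ C\sqrt N\log N\,.
\ee
The Laplacian of $\frac1{4\pi}\log|P_N|^2$ is the sum of unit masses at the
eigenvalues. That of $\frac1{4\pi}{\cal U}$ is the sum of uniform unit masses
on the circles $|z|^2=s_j$. We integrate the difference of the two functions
against the Laplacian of $\varphi(z/\sqrt N)$, whose $L^1$ norm does not depend
on $N$, and divide by $N$. This gives (\ref{law}) with $s_N$ in place of
$\ell_N$, and that replacement changes the result by $O(1/N)$.

\begin{thebibliography}{99}
\bibitem{susskind} L. Susskind, hep-th/0101029.
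\bibitem{poly} A. P. Polychronakos, JHEP {\bf 0104} (2001) 011,
hep-th/0103013.
\bibitem{hvr} S. Hellerman and M. Van Raamsdonk, hep-th/0103179.
\bibitem{mp} B. Morariu and A. P. Polychronakos, hep-th/0106072.
\bibitem{dtt} N. Dorey, D. Tong and C. Turner, {\it A matrix model for
non-Abelian quantum Hall states}, arXiv:1603.09688.
\bibitem{dtt2} N. Dorey, D. Tong and C. Turner, {\it A matrix model for WZW},
arXiv:1604.05711.
\bibitem{bm} J.-E. Bourgine and Y. Matsuo, arXiv:2401.03087.
\bibitem{hlyz2} S. Hu, S. Li, D. Ye and Y. Zhou, arXiv:2409.12486.
\bibitem{fh} A. Frenkel and S. A. Hartnoll, arXiv:2111.05967.
\bibitem{hlyz1} S. Hu, S. Li, D. Ye and Y. Zhou, arXiv:2308.14046.
\bibitem{cr1} A. Cappelli and I. D. Rodriguez, {\it Jain states in a matrix
theory of the quantum Hall effect}, hep-th/0610269.
\bibitem{jain} J. K. Jain, Phys. Rev. Lett. {\bf 63} (1989) 199.
\bibitem{cr2} A. Cappelli and I. D. Rodriguez, {\it Semiclassical droplet
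states in matrix quantum Hall effect}, arXiv:0711.4982.
\bibitem{cr3} A. Cappelli and I. D. Rodriguez, {\it Matrix effective theories
of the fractional quantum Hall effect}, arXiv:0902.0765.
\bibitem{rod} I. D. Rodriguez, arXiv:0812.4531.
\bibitem{howe} R. Howe, {\it Perspectives on invariant theory}, Israel Math.
Conf. Proc. {\bf 8} (1995) 1.
\bibitem{hu} R. Howe and T. Umeda, Math. Ann. {\bf 290} (1991) 565.
\bibitem{prv} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan,
Ann. Math. {\bf 85} (1967) 383.
\bibitem{de} I. Dumitriu and A. Edelman, J. Math. Phys. {\bf 43} (2002) 5830.
\bibitem{kn} G. Kempf and L. Ness, Lecture Notes in Math. {\bf 732} (1979) 233.
\bibitem{os} T. Okazaki and D. J. Smith, arXiv:1712.01370.
\bibitem{wz} X.-G. Wen and A. Zee, Phys. Rev. B {\bf 46} (1992) 2290.
\bibitem{ctz} A. Cappelli, C. A. Trugenberger and G. R. Zemba,
Nucl. Phys. B {\bf 448} (1995) 470.
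\bibitem{stem} J. R. Stembridge, Trans. Amer. Math. Soc. {\bf 299} (1987) 319.
\bibitem{broer} A. Broer, Indag. Math. {\bf 6} (1995) 385.
\bibitem{green} J. A. Green, {\it Polynomial representations of $GL_n$},
Lecture Notes in Math. {\bf 830} (1980), chapter 6.
\end{thebibliography}

\end{document}
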